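# A Pinch Law for Light-Induced Dipole-Dipole Forces in Elongated Atomic Gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** A uniform laser beam sent along an elongated ultracold gas compresses it radially for either sign of the detuning. Beyond single scattering, this force has been obtained by solving a scalar wave equation numerically. We derive it analytically from the vector Maxwell equations of the mean-field model, to all orders in multiple scattering. The error vanishes with the Fresnel number, uniformly in the detuning. The force obeys an optical version of Bennett's pinch relation, from which we prove that sufficiently long and wide clouds are compressed at every detuning. The inward virial is at most $3\hbar n/2k$ times the photon scattering rate, for line density $n$ and wave number $k$, and this bound is sharp. Far from resonance, very thin clouds are instead pushed apart. We also obtain the observed red-blue and upstream-downstream asymmetries in closed form.

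## I. Introduction

A plane light wave exerts no transverse force on an isolated atom. In a cloud, each atom is also driven by the fields that the others radiate, which produces light-induced dipole-dipole (LI-DD) forces. Early proposals described these by a pair potential that retains a single scattering event [1,2]. In particular, Giovanazzi, O'Dell and Kurizki showed variationally that one circularly polarized beam can bind a pencil-shaped condensate [2]. Mazets studied the focusing of light by the condensate itself [3]. Single scattering also explains the red shift that builds up along an axially driven chain of atoms [4,5].

Maiwöger *et al.* [6] observed the LI-DD force in an elongated $^{87}$Rb quasi-condensate. The cloud was compressed for both detunings, more strongly for red than for blue. The strongest compression lay downstream of the centre for red light and upstream for blue light. They found the pair potential inadequate at their densities and described the data with numerical solutions of a scalar Helmholtz equation. We know of no analytic theory of this force beyond single scattering. It has therefore been unclear whether the attraction survives at arbitrary coupling, and how large it can be for a given amount of photon scattering.

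Here we answer both questions for long clouds in the mean-field model. We keep the full Green's tensor, backscattering, radiation pressure and all orders of multiple scattering, and we prove an error bound. The central formula is analogous to the virial relations for a current-carrying plasma column [7] and a self-gravitating filament [8]. A different virial relation is known for guided modes of uniform dielectric waveguides [9].

Section II sets up the model and explains the mechanism. Section III states and discusses the results, Sec. IV derives them, and Sec. V concludes. The appendices contain the Green's function estimates and the calculation of the axial profile.

## II. Model system

We write $\mathbf r=(\mathbf x,z)$ and use positive-frequency field amplitudes. As in Ref. [6], the atoms have one weakly driven transition with circular polarization $\mathbf e=(\mathbf e_x-i\mathbf e_y)/\sqrt2$. Their polarizability is $\varepsilon_0\alpha$, with

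$$\alpha=-\frac{3\pi}{k^3}\,\frac{\Gamma_1}{\Delta+i\Gamma/2}. \tag{1}$$

Here $\Delta$ is negative for red light, $\Gamma$ is the linewidth, and $\Gamma_1\le\Gamma$ is the rate of decay back to the initial state.

The laser field is $u_0\mathbf e$, with $u_0\propto e^{ikz}$. For an atomic density $\rho$, the local field satisfies the mean-field equations [10]

$$\mathbf E_{\rm loc}=u_0\mathbf e+(k^2+\nabla\nabla)\,\mathcal G*(P\mathbf e)+\tfrac13P\mathbf e,\qquad P=\alpha\rho u,\qquad u=\mathbf e^*\!\cdot\mathbf E_{\rm loc}, \tag{2}$$

where $\mathcal G=e^{ikr}/4\pi r$. The force on an atom and its Rayleigh scattering rate are

$$\mathbf F=2\varepsilon_0\operatorname{Re}(\alpha^*u^*\nabla u),\qquad R=\frac{\varepsilon_0k^3}{3\pi\hbar}|\alpha u|^2. \tag{3}$$

The part of $\mathbf F$ proportional to $\operatorname{Re}\alpha$ is the gradient force used in Ref. [6]. The remainder is radiation pressure, which also has a transverse component.

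The cloud has line density $n$ and cross-sectional profile $f$:

$$\rho=n(z)f(\mathbf x,z),\qquad n=n_0\,h(z/L),\qquad f=a^{-2}\varphi(\mathbf x/a,z/L). \tag{4}$$

The shapes $h$ and $\varphi$ are smooth and nonnegative. The function $h$ has maximum 1 and vanishes outside $[-1,1]$. In each cross-section, $\varphi$ is supported in the unit disc and has integral 1. Rotational symmetry is not required. We define

$$\mathcal F=\frac{ka^2}{L},\qquad \ell=\ln\frac1{\mathcal F},\qquad \nu=\frac{n_0}{k},\qquad g=\frac{k^2\alpha n_0}{4\pi}=-\frac{3\nu}{4}\frac{\Gamma_1}{\Delta+i\Gamma/2}. \tag{5}$$

Thus $\mathcal F$ is the Fresnel number and $g$ is the optical coupling of one cross-section. We assume $\ell\ge1$ and $ka\ge1/10$. The positive constants $C$, $c$ and $c_0$ depend only on $h$ and $\varphi$. The first two may change from line to line.

We measure compression by the radial virial $W$, which is negative for a net inward force, and compare it with a weighted scattering rate $W_*$:

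$$W=\int\rho\,\mathbf x\cdot\mathbf F_\perp\,d^3r,\qquad W_*=\frac{3\hbar}{2k}\int n\,\rho R\,d^3r . \tag{6}$$

### A. Theoretical intuition

The dipoles in one cross-section form parallel oscillating currents, and parallel currents attract. Changing the sign of the detuning reverses all of them together, so the attraction is unaffected. In a long cloud this interaction becomes a two-dimensional logarithmic potential. The polarization charges add a short-range repulsion.

Light scattered far upstream has diffracted over a region much wider than the cloud. It changes the common amplitude of the dipoles in a cross-section, by a factor governed by $g\ell$, but it has almost no transverse gradient. That same amplitude sets the scattering rate. Multiple scattering can therefore change the force greatly while leaving the force per scattered photon unchanged.

## III. Results

The errors are controlled by

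$$\epsilon=\min\left\{\mathcal F\ell\,(1+\nu\ell)^2,\ \ \mathcal F\ell\,(1+|g|\ell)+e^{-c_0/|g|}\right\}. \tag{7}$$

The first entry is independent of the detuning and tends to zero as the cloud is lengthened at fixed cross-section and line density. The second is more useful far from resonance. Neither requires $|g|\ell$ to be small. We write $\bar R(z)=\int fR\,d^2x$ for the scattering rate averaged over a cross-section.

**Result 1 (force law).** *If $\epsilon\le c$, then*

$$\rho\mathbf F_\perp=-\frac{\varepsilon_0k^2}{\pi}\int\frac{\mathbf x-\mathbf x'}{|\mathbf x-\mathbf x'|^2}\operatorname{Re}\big[P^*(\mathbf x,z)P(\mathbf x',z)\big]\,d^2x'-\frac{\varepsilon_0}{6}\nabla_\perp|P|^2+\mathbf b, \tag{8}$$

*with $\int|\mathbf b|\,d^3r\le C\epsilon W_*/a$. If also $|g|\le c$, then*

$$\mathbf F_\perp=-\hbar\bar R(z)\left[\frac3k\int\frac{\mathbf x-\mathbf x'}{|\mathbf x-\mathbf x'|^2}\,\rho(\mathbf x',z)\,d^2x'+\frac{\pi}{k^3}\nabla_\perp\rho\right], \tag{9}$$

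*with an error in $\rho\mathbf F_\perp$ whose integrated modulus is at most $C(\epsilon+|g|)W_*/a$.*

For a round cloud, the first term of Eq. (9) is Gauss's law, $F_r=-3\hbar\bar R\,n_<(r)/(kr)$. Here $n_<(r)$ is the line density inside radius $r$. With $\bar R$ replaced by the single-atom rate, Eq. (9) is the long-cloud limit of the pair potential of Ref. [2]. The new statement is that it survives multiple scattering once the true local rate is used.

**Result 2 (pinch relation).** *If $\epsilon\le c$, then*

$$W=-\frac{\varepsilon_0k^2}{2\pi}\int dz\left|\int P\,d^2x\right|^2+\frac{\varepsilon_0}{3}\int|P|^2d^3r+O(\epsilon W_*). \tag{10}$$

*This has three consequences.*

*(a) The compression is bounded by the scattering rate:*

$$-W\le(1+C\epsilon)\,W_*. \tag{11}$$

*(b) If $ka\ge C(1+\nu)$ and $\mathcal F\ell^3\le c(1+\nu)^{-4}$, then $W\le-cW_*/(1+\nu)^2<0$ at every detuning.*

*(c) If $|g|\le c$, then*

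$$W=-\frac{3\hbar}{2k}\int dz\,\bar R\,n^2\left[1-\frac{2\pi}{3k^2}\int f^2d^2x\right]+O\big((\epsilon+|g|)W_*\big). \tag{12}$$

Part (b) includes the strongly coupled cases in which red light is guided by the cloud or blue light is expelled from it. By part (c), the bound (11) is attained in the limit $g\to0$, $ka\to\infty$, $\mathcal F\to0$. It is therefore sharp.

The bound limits self-confinement. In an untrapped equilibrium, the virial theorem gives $2E_\perp=-W$, where $E_\perp$ is the radial kinetic energy plus the $s$-wave interaction energy. Hence, for $N$ atoms with mean scattering rate $\langle R\rangle$,

$$\frac{E_\perp}{N}\le(1+C\epsilon)\,\frac{3\nu}{4}\,\hbar\langle R\rangle. \tag{13}$$

No choice of detuning or intensity improves this ratio. Only a larger line density does.

Some condition on the radius is necessary in part (b). For a Gaussian $f\propto e^{-x^2/w^2}$, smoothly truncated far in its tail, the bracket in Eq. (12) is

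$$1-\frac1{3k^2w^2}. \tag{14}$$

Far from resonance, a cloud with $kw<1/\sqrt3$ is thus pushed apart by both red and blue light. For the rubidium D2 line this means $w<72$ nm, the ground-state width of a 23 kHz trap.

A scalar Helmholtz equation with the Lorentz field $P/3$ gives $1+2/(3k^2w^2)$ in place of Eq. (14), as shown in Sec. IV A. It misses the reversal. It also overestimates the virial per photon by about 44% at $w=0.2\,\mu$m, the trapped width in Ref. [6], and by about 9% after $100\,\mu$s of expansion.

It remains to find $\bar R(z)$. Let $R_1$ be the rate for an isolated atom, and set $\xi=z/L$, $\beta=g\ell$ and $\psi=\beta h/(1-\beta h)$.

**Result 3 (axial profile).** *Let $\beta$ stay in a compact subset of $\mathbb C\setminus[1,\infty)$. As $\ell\to\infty$,*

$$\frac{\bar R}{R_1}=\frac{1}{|1-\beta h|^2}\left\{1+\frac2\ell\operatorname{Re}\left[\Big(\kappa+\frac{i\pi}2\Big)\psi(\xi)+\int_0^\infty\psi'(\xi-t)\ln t\,dt\right]\right\}+O(\ell^{-2}). \tag{15}$$

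*The error is bounded in the mean over $|\xi|\le1$, uniformly on the compact set. The real shape factor $\kappa(\xi)$ is given in Eq. (B2).*

Equation (15) remains valid for blue detunings with $|\beta|>1$, where successive Born terms grow. Its leading factor gives

$$\bar R\propto\frac1{(\Delta+\Delta_c)^2+\Gamma^2/4},\qquad \Delta_c=\frac{3n(z)}{4k}\,\Gamma_1\ell. \tag{16}$$

The wings of the force therefore follow a red-shifted resonance, which extends the single-scattering shift of Refs. [4,5] to all orders. At opposite detunings with $|\Delta|\gg\Gamma$ and $|\beta|<1$, red light is more effective than blue by the factor $[(1+|\beta|h)/(1-|\beta|h)]^2$.

The next order distinguishes the two ends of the cloud. For a mirror-symmetric cloud, an integration by parts gives

$$\bar R(z)-\bar R(-z)=\frac{2R_1}{\ell\,|1-\beta h|^2}\operatorname{Re}\int_0^\infty\frac{\psi(\xi-t)-\psi(\xi+t)}{t}\,dt+O(R_1\ell^{-2}). \tag{17}$$

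Suppose that $h$ decreases with $|\xi|$ and that $\beta$ is nearly real. Then $\operatorname{Re}\psi$ increases with $h$ for red light and decreases with $h$ for blue light. Since $|\xi-t|<\xi+t$ for $\xi>0$, the force is stronger downstream for red light and upstream for blue light. Both asymmetries have the signs observed in Ref. [6].

For orientation, that experiment has $\nu\approx14$. After $100\,\mu$s of expansion it has $\mathcal F\approx0.03$, taking the Gaussian width for $a$. At $\Delta=+100\,\Gamma$ this gives $|g|\lesssim0.1$ and $|\beta|\lesssim0.4$. Multiple scattering can then halve the force even though the coupling of each cross-section is weak.

The virial is also close to the measured quantity. A cloud released from a trap of frequency $\omega_\perp$ has the velocity field $H\mathbf x$, with $H=\omega_\perp^2t/(1+\omega_\perp^2t^2)$ [11]. To first order in its duration $t_p$, and neglecting losses, a pulse changes $E_\perp$ by $HWt_p$. The squared width after time of flight thus changes by the fraction $HWt_p/E_\perp$.

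Because $W$ depends only weakly on the radius, this change peaks near $\omega_\perp t=1$, at half the initial density. Ref. [6] reports the strongest compression between 50 and 150 atoms/$\mu$m$^3$, starting from about 260. These comparisons are estimates from published parameters, not fits.

## IV. Theory

### A. Reduction to a scalar equation

For circular polarization, $(\mathbf e^*\!\cdot\nabla)(\mathbf e\cdot\nabla)=\tfrac12\nabla_\perp^2$. With $T=-\partial_z^2-k^2$, we also have $\nabla_\perp^2\mathcal G*P=T\mathcal G*P-P$. Projecting Eq. (2) onto $\mathbf e$ therefore gives the exact equation

$$u=u_0+\big(k^2+\tfrac12T\big)\,\mathcal G*P-\tfrac16P. \tag{18}$$

The scalar Helmholtz model omits the term in $T$ and has $+P/3$ in place of $-P/6$. This multiplies the short-range terms in Eqs. (8)–(12) by $-2$.

From here on, $\mathbf x$ is measured in units of $a$, and $\nabla$ is the transverse gradient. Define

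$$Q=\frac{k^2a^2}{4\pi}P,\qquad q(z)=\int Q\,d^2x,\qquad m=h\varphi,\qquad \delta=(ka)^{-2},\qquad \tau=a^2T.$$

Under a Fourier transform in $z$, the operator $\tau$ becomes the number $a^2(k_z^2-k^2)\ge-1/\delta$. Equation (18) now reads

$$u=u_0+\mathcal KQ,\qquad Q=gmu,\qquad \mathcal K=4\pi\Big(1+\frac{\delta\tau}2\Big)(\tau-i0-\nabla^2)^{-1}-\frac{2\pi\delta}{3}. \tag{19}$$

As is usual for two-dimensional scattering near threshold [12], we separate the logarithmic part:

$$\mathcal KQ=\Lambda q+\mathcal SQ+\mathcal EQ, \tag{20}$$

$$\Lambda=-\ln\frac{(\tau-i0)e^{2\gamma}}{4},\qquad \mathcal SQ=-\int\ln|\mathbf x-\mathbf x'|^2\,Q(\mathbf x')\,d^2x'-\frac{2\pi\delta}{3}Q .$$

Here $\gamma$ is Euler's constant, and Eq. (20) defines the remainder $\mathcal E$. The term $\Lambda q$ is constant on each cross-section. The operator $\mathcal S$ is bounded and self-adjoint, and acts within one cross-section.

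Norms are $L^2$ norms over the cylinder $|\mathbf x|\le1$, $|z|\le L$. When a function of $\tau$ acts on $Q$ or $q$, the norm extends over all $z$. With $\Lambda_+=\max\{0,\ln(1/|\tau|)\}$, Appendix A proves

$$\|\mathcal KQ-\Lambda_+q\|\le C\|Q\|,\qquad \|\Lambda_+q\|\le(\ell+2)\|q\|,\qquad \operatorname{Im}\langle Q,\mathcal KQ\rangle\ge0, \tag{21}$$

$$\|\mathcal EQ\|+\|\nabla\mathcal EQ\|\le C\,\big\||\tau|(1+\Lambda_+)Q\big\|. \tag{22}$$

In particular, $\|\mathcal K\|\le C\ell$. At each fixed $\tau$, the operator on the disc satisfies $\|\mathcal K(\tau)\|\le C_1(1+\Lambda_+)$ for a constant $C_1$.

### B. Slow variation along the axis

The main step is to show that the exact solution is concentrated near $\tau=0$, whatever the coupling.

Let $M=m^{1/2}\mathcal Km^{1/2}$. Equation (5) gives $\operatorname{Im}g^{-1}\le-2/(3\nu)$ and $|g|\le3\nu/2$. Since $\operatorname{Im}M\ge0$, the operator $g^{-1}-M$ has an inverse of norm at most $3\nu/2$. Direct multiplication then verifies

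$$(1-gm\mathcal K)^{-1}=1+m^{1/2}(g^{-1}-M)^{-1}m^{1/2}\mathcal K,\qquad \|(1-gm\mathcal K)^{-1}\|\le1+C\nu\ell. \tag{23}$$

Thus Eq. (19) has a unique solution at every detuning.

The operator $\mathcal K$ commutes with axial translations. Applying Eq. (23) to difference quotients, on a slightly longer cylinder, shows that all $z$-derivatives of $Q$ are square integrable. The same then holds for $\nabla Q$. Indeed, $v=u+2\pi\delta Q/3$ has a square-integrable transverse gradient by Eqs. (20) and (22), and $Q=gmv/(1+2\pi\delta gm/3)$. The denominator cannot vanish because $\operatorname{Im}g>0$.

Now apply $\tau$ to $Q=gmu$. Since $\tau u_0=0$,

$$(1-gm\mathcal K)\,\tau Q=J,\qquad J=-ga^2\big(2\,\partial_zm\,\partial_zu+u\,\partial_z^2m\big). \tag{24}$$

Put $X=\|\tau Q\|/\|Q\|$. We estimate $J$ using three facts.

1. Equation (19) gives $\|u\|\le\|u_0\|+C\ell\|Q\|$ and $\|\partial_zu\|\le k\|u_0\|+C\ell\|\partial_zQ\|$.
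2. The identity $\|\partial_zQ\|^2=k^2(\|Q\|^2+\delta\langle Q,\tau Q\rangle)$ gives $\|\partial_zQ\|\le Ck(1+X)\|Q\|$.
3. Since $|u_0|$ is constant, $|g|\|u_0\|\le C\|gmu_0\|=C\|Q-gm\mathcal KQ\|\le C(1+|g|\ell)\|Q\|$.

Each $z$-derivative of $m$ contributes a factor $1/L$, and $1/L=k\mathcal F\delta\le Ck$. Hence

$$\|J\|\le C\mathcal F(1+|g|\ell)(1+X)\|Q\|. \tag{25}$$

This estimate can be used in two ways. First, Eqs. (23)–(25) give $X\le C\mathcal F(1+\nu\ell)^2(1+X)$. When the first entry of Eq. (7) is small, it follows that

$$X\le C\mathcal F(1+\nu\ell)^2. \tag{26}$$

Second, let $c_1=1/(4C_1\max m)$, suppose $|g|\le c_1$, and set $t_0=e^{-c_1/|g|}$. For $|\tau|>t_0$ we have $|g|(\max m)\|\mathcal K(\tau)\|\le\tfrac12$. For $|\tau|\le t_0$ we have $|g|(\max m)\|\tau\mathcal K(\tau)\|\le t_0/2$, because $|\tau|(1+\Lambda_+)$ increases with $|\tau|$. Equation (24) therefore implies

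$$\|\tau Q\|\le\tfrac12\|\tau Q\|+\tfrac12t_0\|Q\|+\|J\|.$$

Take $c_0=c_1/2$. When the second entry of Eq. (7) is small, the condition $|g|\le c_1$ holds automatically, and

$$X\le C\big[t_0+\mathcal F(1+|g|\ell)\big]. \tag{27}$$

This argument does not invert $1-gm\mathcal K$, so it is insensitive to optical resonances of the cloud.

Finally, for any $t\in(0,1]$,

$$|\tau|(1+\Lambda_+)\le(|\tau|+t)\,[1+\ln(1/t)].$$

Insert this into Eq. (22). Use $t=\mathcal F$ with Eq. (26), or $t=\max\{\mathcal F,t_0\}$ with Eq. (27). In the second case, $t_0[1+\ln(1/t_0)]\le Ce^{-c_0/|g|}$. Either way,

$$\|\mathcal EQ\|+\|\nabla\mathcal EQ\|\le C\epsilon\|Q\|. \tag{28}$$

### C. Force and virial

By Eqs. (19) and (20),

$$u=U(z)+\mathcal SQ+\mathcal EQ,\qquad U=u_0+\Lambda q. \tag{29}$$

The function $U$ contains the long-range propagation along the cloud and drops out of the transverse gradient. Inserting $\nabla\mathcal SQ$ into $\rho\mathbf F_\perp=2\varepsilon_0\operatorname{Re}(P^*\nabla_\perp u)$ gives the two explicit terms of Eq. (8).

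In physical units, Eq. (28) and the Cauchy–Schwarz inequality bound the rest by $\int|\mathbf b|\,d^3r\le C\epsilon\,\varepsilon_0k^2a\int|P|^2d^3r$. Equations (3) and (6) give

$$W_*=\frac{\varepsilon_0k^2}{2\pi}\int\frac{|P|^2}{f}\,d^3r\ \ge\ c\,\varepsilon_0k^2a^2\int|P|^2d^3r. \tag{30}$$

This proves the first part of Result 1.

Next take the scalar product of Eq. (8) with $\mathbf x$ and integrate. In the first term, symmetrizing in $\mathbf x$ and $\mathbf x'$ replaces $\mathbf x\cdot(\mathbf x-\mathbf x')/|\mathbf x-\mathbf x'|^2$ by $\tfrac12$. In the second, $\int\mathbf x\cdot\nabla_\perp|P|^2=-2\int|P|^2$. This proves Eq. (10).

To draw the consequences, put $y=ghu$, so that $Q=\varphi y$ and $q=\int\varphi y\,d^2x$. Let $\|\cdot\|_\varphi$ denote the norm with weight $\varphi$. Dividing Eq. (10) by $W_*$ gives

$$\frac{W}{W_*}=-\frac{\|q\|^2}{\|y\|_\varphi^2}+\frac{2\pi\delta}{3}\frac{\|Q\|^2}{\|y\|_\varphi^2}+O(\epsilon), \tag{31}$$

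where $\|q\|^2=\int|q|^2dz$.

*Proof of (a).* The Cauchy–Schwarz inequality gives $\|q\|\le\|y\|_\varphi$, and the second term of Eq. (31) is nonnegative.

*Proof of (b).* Write $y=q+y_\perp$, so that $\int\varphi y_\perp d^2x=0$. Work in a cross-section with $h>0$; elsewhere $y=0$. Multiply Eq. (29) by $\varphi y_\perp^*$ and integrate. The term $U$ disappears, leaving

$$\frac{1}{gh}\int\varphi|y_\perp|^2-\langle\varphi y_\perp,\mathcal S\varphi y_\perp\rangle=\langle\varphi y_\perp,\;q\,\mathcal S\varphi+\mathcal EQ\rangle .$$

The second term on the left is real, and $|\operatorname{Im}(gh)^{-1}|\ge2/(3\nu)$. Take imaginary parts, integrate over $z$, and use Eq. (28) with $\|Q\|\le C\|y\|_\varphi$. The result is

$$\|y_\perp\|_\varphi\le C\nu\big(\|q\|+\epsilon\|y\|_\varphi\big).$$

The hypotheses of (b) give $\epsilon\le c(1+\nu)^{-2}$, and hence $\|y\|_\varphi\le C(1+\nu)\|q\|$. Equation (31) becomes

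$$W/W_*\le-c(1+\nu)^{-2}+C\delta+C\epsilon .$$

Under the same hypotheses, the last two terms are at most half the magnitude of the first.

*Proof of Eq. (9) and (c).* Equation (29) gives $\|y-ghU\|\le C|g|\|Q\|$. Averaging over each cross-section then gives $\|y-q\|\le C|g|\|Q\|$.

For the gradient, $\nabla Q=y\nabla\varphi+gm\nabla u$, and Eq. (29) gives $\|\nabla u\|\le C(\|Q\|+\|\nabla Q\|)$. For small $|g|$ the last term can be absorbed, so that

$$\|Q-q\varphi\|+\|\nabla Q-q\nabla\varphi\|\le C|g|\|Q\|.$$

Also, $\int\varphi|y|^2d^2x=|q|^2+\int\varphi|y-q|^2d^2x$. In Eq. (8) we may therefore replace $\varepsilon_0P^*(\mathbf x)P(\mathbf x')$ by $(3\pi\hbar\bar R/k^3)\rho(\mathbf x)\rho(\mathbf x')$, with an integrated error of at most $C|g|W_*/a$. This is Eq. (9), and its virial is Eq. (12). ∎

## V. Conclusion

In a long, axially illuminated cloud, the LI-DD force is an optical pinch. Its virial depends on the squared dipole moment per unit length and on one repulsive short-range term. This proves compression at every detuning for sufficiently long and wide clouds, and gives a sharp limit on the compression per scattered photon. Equations (9) and (14) could be tested by measuring the local fluorescence together with the compression, and by using tighter radial traps.

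The proofs apply to the mean-field model with a prescribed smooth density, one optical transition and an aligned beam. They omit pair correlations [10], light-assisted collisions, superradiant density gratings and the $2^\circ$ beam tilt of Ref. [6]. They also omit the rescattering of incoherent light. Near the bare resonance, that process gives a repulsion that competes with coherent attraction [13], so our statements there concern the coherent force only.

We have not evaluated the constants in the error bounds, so we give no certified error at the experimental value $\mathcal F\approx0.03$. For red light with $\beta$ near $[1,\infty)$, Results 1 and 2 still hold, but the axial amplitude remains to be determined.

## Appendix A: Estimates for the Green's function

At fixed $\tau$, the operator $\mathcal R=4\pi(\tau-i0-\nabla^2)^{-1}$ has the kernel $2K_0(\sqrt\tau\,s)$. Here $s=|\mathbf x-\mathbf x'|\le2$, and $\sqrt\tau=-i\sqrt{|\tau|}$ for $\tau<0$. Its imaginary part is nonnegative, and $1+\delta\tau/2\ge\tfrac12$. This proves the last inequality in Eq. (21).

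We use the fact that a kernel bounded by $1/s$ defines a bounded operator on the disc, by Young's inequality.

*The case $|\tau|\le1$.* For $|\zeta|\le2$, the series for $K_0$ gives

$$2K_0(\zeta)=-\ln(\zeta^2e^{2\gamma}/4)+O\big(|\zeta|^2(1+|\ln|\zeta||)\big),$$

and it may be differentiated term by term. The additional term $\delta\tau K_0$ is $O(|\tau|(1+\Lambda_++|\ln s|))$, with gradient $O(|\tau|/s)$. The kernels of $\mathcal E$ and $\nabla\mathcal E$ are therefore bounded by $C|\tau|(1+\Lambda_+)/s$. Moreover, $|\Lambda-\Lambda_+|\le C$.

*The case $|\tau|\ge1$.* On both relevant rays, $|K_0(\zeta)|\le C(1+\max\{0,-\ln|\zeta|\})$. Also, $|\zeta K_0'(\zeta)|$ is at most 1 for positive $\zeta$ and at most $C(1+|\zeta|^{1/2})$ for imaginary $\zeta$. Thus $\|\mathcal R\|\le C$.

For $\tau<0$, the prefactor $1+\delta\tau/2$ is at most 1 and $\|\nabla\mathcal R\|\le C|\tau|^{1/4}$. For $\tau>0$, we have $\|\tau\mathcal R\|\le4\pi$ and $\|\nabla\mathcal R\|\le C$. The contact terms cancel in $\mathcal E$. It follows that $\|\mathcal K(\tau)\|\le C$ and $\|\mathcal E\|+\|\nabla\mathcal E\|\le C|\tau|$.

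Together with Plancherel's theorem, the two cases prove Eq. (22) and the first inequality in Eq. (21).

For the remaining inequality, put $p=\big||k_z|-k\big|$. Then $|\tau|\ge ka^2p$, so $\Lambda_+\le\ell+\max\{0,-\ln(Lp)\}$. Since $q$ is supported in $[-L,L]$, its transform obeys $|\hat q|^2\le2L\|q\|^2$. The second part of this bound on $\Lambda_+$ therefore contributes a squared norm of at most

$$\frac{2L\|q\|^2}{2\pi}\cdot4\int_0^{1/L}\ln^2(Lp)\,dp=\frac8\pi\|q\|^2<4\|q\|^2 .$$

Hence $\|\Lambda_+q\|\le(\ell+2)\|q\|$.

## Appendix B: Derivation of the axial profile

*Stability.* By Eq. (21), $M=M_++O(1)$, where

$$M_+\chi=m^{1/2}\Lambda_+\int m^{1/2}\chi\,d^2x .$$

This operator is self-adjoint, with $0\le M_+\le\ell+2$. Therefore $gM=\beta M_+/(\ell+2)+O(1/\ell)$.

On the allowed set of $\beta$, the quantity $\min_{0\le t\le1}|1-\beta t|$ is bounded away from zero. The spectral theorem then bounds $(1-gM)^{-1}$ uniformly for large $\ell$. Since $\|g\mathcal K\|=O(1)$, the same is true of

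$$(1-g\mathcal Km)^{-1}=1+g\mathcal Km^{1/2}(1-gM)^{-1}m^{1/2}.$$

*Expansion of the kernel.* Consider $Q=u_0\Psi(\mathbf x,\xi)$, with $\Psi$ smooth in $\xi$ and supported in $|\xi|\le1$. For $k_z=k+\omega/L$,

$$\tau=2\mathcal F\omega\,(1+\omega/2kL).$$

Equation (22) shows that $\mathcal EQ$ has relative size $O(\mathcal F\ell)$. The transform of $\Psi$ decays rapidly in $\omega$, so replacing $\tau$ by $2\mathcal F\omega$ in $\Lambda$ causes a relative error $O(1/kL)=O(\mathcal F)$.

Now use $-\ln s=\gamma+s\int_0^\infty e^{-st}\ln t\,dt$ with $s=i\omega+0$. On such envelopes this gives

$$\Lambda=\ell+\ln2-\gamma+\frac{i\pi}2+\mathcal I+O(\mathcal F),\qquad (\mathcal I\chi)(\xi)=\int_0^\infty\chi'(\xi-t)\ln t\,dt . \tag{B1}$$

*Solution.* Define

$$\kappa(\xi)=\ln2-\gamma+\int\varphi\,\mathcal S\varphi\,d^2x, \tag{B2}$$

and set

$$B=\frac1{1-\beta h},\qquad \bar B_1=B\Big(\kappa+\frac{i\pi}2+\mathcal I\Big)\psi,$$

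$$B_1=\beta h\bar B_1+\Big(\ln2-\gamma+\frac{i\pi}2+\mathcal I\Big)\psi+\psi\,\mathcal S\varphi .$$

These definitions give $B=1+\psi$ and $\int\varphi B_1d^2x=\bar B_1$.

Insert $u_0(B+B_1/\ell)$ into $u=u_0+g\mathcal Kmu$, using Eqs. (20) and (B1). The terms of order 1 and $1/\ell$ cancel, and the residual is $O(\ell^{-2})\|u_0\|$. By the stability bound, the exact field differs from this expression by the same order. Averaging $|u/u_0|^2$ over a cross-section gives

$$\bar R/R_1=|B|^2+\frac2\ell\operatorname{Re}(B^*\bar B_1)+O(\ell^{-2})$$

in the mean over $\xi$, which is Eq. (15). ∎

For the Gaussian profile, $\ell+\kappa=\ln(L/kw^2)-1/(3k^2w^2)$, independently of the truncation radius $a$ once the omitted tail is negligible.
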